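\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{corollary}{Corollary}
\newtheorem*{sublemma}{Halving lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\kr}[1]{\Vert #1\Vert_{KR}}
\newcommand{\R}{\mathbb R}
\newcommand{\pt}[1]{\par\medskip\noindent{\bf #1}\ }

\begin{document}

\title[Kantorovich--Rubinstein norms of bases and frames]
{All possible rates of sign intermixing: the Kantorovich--Rubinstein norms of bases and frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the sequences $(\kr{u_k})$ of Kantorovich--Rubinstein norms of frames and Riesz bases in $L^2(\Omega,m)$ and, up to constants, those of orthonormal bases. The measure is an arbitrary continuous one, and $\Omega$ is any compact doubling space or, more generally, any compact space of finite Nagata dimension. There are exactly two restrictions. The partial sums of $\sum\kr{u_k}^2$ are bounded by one extremal function, and the remainders dominate the squared quantization errors of $m$. For Bessel sequences the description holds on every compact space. On the cube it is explicit in all dimensions.
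\end{abstract}

\maketitle

\section{What is asked, and what is proved.}

Let $m$ be a probability measure without point masses on a compact metric space $(\Omega,\rho)$, and let $(u_k)$ be a frame in the space of real $L^2(m)$ functions of mean zero. The functions $u_k$ must change sign a great deal \cite{NV1}. N.~Nikolski and A.~Volberg \cite{NV2} proposed to measure this by the cost $\kr{u_k}$ of transporting $u_k^+dm$ to $u_k^-dm$. For Lebesgue measure on the cube $I^d$, $I=[0,1]$, they proved that
\[
\sum_k\kr{u_k}^{2}<\infty\quad(d=1),\qquad
\sum_k\kr{u_k}^{d+\epsilon}<\infty\quad(d\ge2,\ \epsilon>0)
\]
for every Bessel sequence. Following a scheme of E.~Gluskin, they also proved that $\sum_k\kr{u_k}^{2d/(d+2)}=\infty$ for every frame. None of these exponents can be improved. They pointed out that the relations between $m$ and $\rho$ which govern the general case were unknown. Later Nikolski \cite{Ni} obtained asymptotic estimates on spaces of homogeneous type satisfying doubling and halving conditions, under relations between three dimension parameters. Those estimates become sharper as the space becomes more homogeneous.

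Here we answer the question that lies behind all such estimates: \emph{which sequences are of the form $(\kr{u_k})$?} On $I^d$, a positive sequence $a_k\searrow0$ is the sequence of $KR$-norms of a frame, or of a Riesz basis, if and only if
\[
\sum_{k\le n}a_k^2\lesssim\sum_{k\le n}k^{-2/d}
\qquad\text{and}\qquad
\sum_{k\ge n}a_k^2\gtrsim n^{-2/d}\qquad(n\ge1).
\]
Up to constants, the same sequences come from orthonormal bases. A criterion of this form holds for \emph{every} continuous measure on a compact subset of $\R^d$, or on any compact space of finite Nagata dimension. No doubling, halving or regularity of the measure is assumed. The right-hand side of the second inequality becomes the squared error of the best approximation of $m$ by $n$ points.

The criterion resembles the Schur--Horn theorem on the diagonals of a positive compact operator (see \cite{KW}). That theorem does not apply here, because the $KR$-norm is not Hilbertian. We prove a substitute for it. We also show that the Kolmogorov widths of the Lipschitz ball are comparable to the quantization errors of $m$, term by term. For Sobolev embeddings with general measures on $\R^d$, the power orders of such widths were studied in \cite{KN,KWi}.

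\medskip
The remaining sections are:

2. Definitions, with comments

3. Statements

4. Proofs

5. Examples and further comments

6. A summary, and what is left open

\smallskip
The main results are Theorems \ref{cube}, \ref{main} and \ref{widths}.

\section{Definitions, with comments}

A \emph{triple} $(\Omega,\rho,m)$ is a compact metric space with a Borel probability measure having no point masses. All functions are real, and
\[
H=\Big\{u\in L^2(\Omega,m):\int u\,dm=0\Big\}.
\]
A sequence $(u_k)\subset H$ is \emph{Bessel with bound $B$} if $\sum_k(f,u_k)^2\le B\Vert f\Vert_2^2$ for all $f\in H$. It is a \emph{frame with lower bound $b>0$} if also $\sum_k(f,u_k)^2\ge b\Vert f\Vert_2^2$ for all $f\in H$. Bases are always bases of $H$. We write $x_n\lesssim y_n$ if $x_n\le Cy_n$ with $C$ independent of $n$, and $x_n\asymp y_n$ if the reverse holds too.

Let $\Lip_1$ be the set of all $f$ with $|f(x)-f(y)|\le\rho(x,y)$, constants included. We use the dual formula for the Kantorovich--Rubinstein norm,
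\[
\kr u=\sup\{(u,f):f\in\Lip_1\},\qquad u\in H.
\]
This is a continuous norm on $H$, since Lipschitz functions are dense in $L^2$ and $\Omega$ is bounded. Since $\Lip_1$ is compact modulo constants, $\kr{u_k}\to0$ for every Bessel sequence.

A \emph{profile} is a nonincreasing sequence $a=(a_k)_{k\ge1}$ of positive numbers tending to $0$. It is \emph{the profile of} $(u_k)$ if $\kr{u_k}=a_k$ for all $k$. Every infinite Bessel sequence of nonzero vectors has a profile after reordering.

Three characteristics of a triple will be used:
\begin{align*}
e_n&=\min\Big\{\Big(\int\rho(x,Z)^2\,dm(x)\Big)^{1/2}:Z\subset\Omega,\ 1\le\#Z\le n\Big\},\\
\delta_n&=\inf_{F\subset L^2,\ \dim F\le n}\ \sup_{f\in\Lip_1}\dist_{L^2}(f,F),\\
\Phi(n)&=\sup\Big\{\sum_{k=1}^n\kr{v_k}^2:v_1,\dots,v_n\in H\text{ orthonormal}\Big\}.
\end{align*}
The first is the \emph{quadratic quantization error} of $m$ (see \cite{GL,Ay}). We have $e_n>0$ and $e_n\searrow0$. The second is the \emph{Kolmogorov width} of $\Lip_1$. The supremum in its definition is finite only if $F$ contains the constants. Taking for $F$ the functions that are constant on the Voronoi cells of an optimal $Z$, we get $\delta_n\le e_n$. The function $\Phi$ is positive and nondecreasing. Discarding the smallest term of a sum shows that $\Phi(n)/n$ is nonincreasing.

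The space $\Omega$ has \emph{finite Nagata dimension} if there are $D\in\mathbb N$ and $0<\kappa\le1$ with the following property (see \cite{LS} for equivalent definitions).
\begin{itemize}
\item[(N)] For every $t>0$, the space is covered by the union of $D$ families of sets of diameter at most $t$, and distinct sets of the same family are at distance at least $\kappa t$.
\end{itemize}
This condition does not involve $m$. It holds for ultrametric spaces and for doubling spaces. In the doubling case, take the balls of radius $t/2$ around a maximal $t/2$-separated set, and colour the centres with boundedly many colours so that centres of one colour are $2t$ apart. In particular, (N) holds for compact subsets of $\R^d$ and for compact spaces of homogeneous type.

We need one external result, a theorem of N.~Tomczak-Jaegermann \cite{TJ}. For an operator $T:X\to Y$ between Banach spaces, let $\pi_2^{(N)}(T)$ be the least $C$ such that
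\[
\sum_{k\le N}\Vert Tx_k\Vert^2\le C^2\sup_{\Vert x^*\Vert\le1}\sum_{k\le N}x^*(x_k)^2
\quad\text{for all }x_1,\dots,x_N\in X.
\]
\emph{If $T$ has rank $N$, then $\pi_2^{(M)}(T)\le2\pi_2^{(N)}(T)$ for all $M$.}

\section{Statements}

The three lemmas hold for every triple. Lemma \ref{heads} concerns the partial sums of $\sum\kr{u_k}^2$, and Lemma \ref{tails} concerns the remainders. Lemma \ref{SH} turns inequalities between sums into termwise estimates.

\begin{lemma}\label{heads}
\textup{(1)} A Bessel sequence with bound $B$ satisfies $\sum_{k\le n}\kr{u_k}^2\le B\Phi(n)$ for all $n$.

\textup{(2)} There is an orthonormal basis whose profile $(b_k)$ satisfies $\sum_{k\le n}b_k^2\ge\Phi(n)/512$ for all $n$.

\textup{(3)} There is an orthonormal sequence with $\kr{v_k}\ge\delta_k$ for all $k$, and
\[
\sum_{k\le n}\delta_k^2\le\Phi(n)\le16\Big(\sum_{k\le n}\frac{\delta_k}{\sqrt k}\Big)^2 .
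\]
\end{lemma}

\begin{lemma}\label{tails}
\textup{(1)} A frame with lower bound $b$, in any order, satisfies $\sum_{k\ge n}\kr{u_k}^2\ge b\,\delta_n^2$ for all $n$.

\textup{(2)} There is an orthonormal basis $(h_k)$ with $\sum_{k\ge n}\kr{h_k}^2\le300\,e_n^2$ for all $n$.
\end{lemma}

\begin{lemma}\label{SH}
Let $a$ be a profile, let $(y_k)$ be an orthonormal basis, and put $b_k=\kr{y_k}$. Suppose that either

\textup{(1)} $a\notin l^2$, $(b_k)$ is nonincreasing, and $\sum_{k\le n}a_k^2\lesssim\sum_{k\le n}b_k^2$; or

\textup{(2)} $a\in l^2$ and $\sum_{k\ge n}b_k^2\lesssim\sum_{k\ge n}a_k^2$.

\noindent Then there is an orthonormal basis with $\kr{u_k}\asymp a_k$.
\end{lemma}

\begin{theorem}\label{cube}
Let $\Omega=I^d$, with the Euclidean distance and Lebesgue measure, and let $a$ be a profile.

\textup{(1)} It is the profile of a Bessel sequence if and only if
\begin{equation}\label{cubeH}
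\begin{cases}
\sum_k a_k^2<\infty,& d=1,\\
\sum_{k\le n}a_k^2\lesssim\log(n+1),& d=2,\\
a_n\lesssim n^{-1/d},& d\ge3.
\end{cases}
\end{equation}

\textup{(2)} It is the profile of a frame, or equivalently of a Riesz basis, if and only if \eqref{cubeH} holds and
\begin{equation}\label{cubeT}
\sum_{k\ge n}a_k^2\gtrsim n^{-2/d}.
\end{equation}
These two conditions are also necessary and sufficient for the existence of an orthonormal basis with $\kr{u_k}\asymp a_k$.
\end{theorem}

Theorem \ref{cube} is a special case of the next result. For a profile $a$, consider the \emph{head} and \emph{tail} conditions
\[
\text{(H)}\quad\sum_{k\le n}a_k^2\lesssim\Phi(n),
\qquad\qquad
\text{(T)}\quad\sum_{k\ge n}a_k^2\gtrsim e_n^2 .
\]
Note that (H) is automatic when $a\in l^2$, and (T) is automatic when $a\notin l^2$.

\begin{theorem}\label{main}
Let $(\Omega,\rho,m)$ be a triple and let $a$ be a profile.

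\textup{(1)} It is the profile of a Bessel sequence if and only if \textup{(H)} holds. In that case there is an orthonormal sequence with $\kr{u_k}\asymp a_k$.

\textup{(2)} Suppose that $\Omega$ has finite Nagata dimension, or that $a\notin l^2$. Then the following are equivalent:
\begin{itemize}
\item[(i)] $a$ satisfies \textup{(H)} and \textup{(T)};
\item[(ii)] there is an orthonormal basis with $\kr{u_k}\asymp a_k$;
\item[(iii)] $a$ is the profile of a Riesz basis;
\item[(iv)] $a$ is the profile of a frame.
\end{itemize}
The implications \textup{(i)}$\Rightarrow$\textup{(ii)}$\Rightarrow$\textup{(iii)}$\Rightarrow$\textup{(iv)} hold without either assumption.
\end{theorem}

The geometry of $\Omega$ enters only through the following comparison.

\begin{theorem}\label{widths}
If $\Omega$ satisfies \textup{(N)}, then for every continuous probability measure $m$ and every $n\ge1$,
\[
\delta_n\le e_n\le400\,\kappa^{-1}\sqrt D\;\delta_n .
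\]
\end{theorem}

\begin{remark}
The index $n$ is the same on both sides. For irregular measures $e_{2n}$ can be much smaller than $e_n$, so an estimate $e_{Cn}\lesssim\delta_n$ would not suffice for Theorem \ref{main}.
\end{remark}

\begin{corollary}
\textup{(1)} Let $2<p<\infty$. On any triple, $\sum_k\kr{u_k}^p<\infty$ for all Bessel sequences if and only if $\sum_n\delta_n^p<\infty$. Under \textup{(N)}, this is equivalent to $\sum_ne_n^p<\infty$.

\textup{(2)} Let $0<p<2$ and assume \textup{(N)}. There is a frame, or equivalently an orthonormal basis, with $\sum_k\kr{u_k}^p<\infty$ if and only if $\sum_n(e_n/\sqrt n)^p<\infty$.
\end{corollary}

For $e_n\asymp n^{-1/d}$ these criteria give the exponents $d$ (when $d\ge2$) and $2d/(d+2)$ of \cite{NV2}.

\section{Proofs}

\pt{I. Proof of Lemma \ref{heads}.}
(1) We prove slightly more. Let $G\subset H$ be a closed subspace of infinite dimension.
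\begin{itemize}
\item[$(*)$] If $w_1,\dots,w_n\in G$ is Bessel with bound $1$, then there are orthonormal $v_1,\dots,v_n\in G$ with $\sum\kr{v_k}^2\ge\sum\kr{w_k}^2$.
\end{itemize}
The operator $T:\R^n\to G$ taking the standard basis to $(w_k)$ is a contraction. So $T=\sum_{i\le n}s_i(\cdot,x_i)g_i$, where $(x_i)\subset\R^n$ and $(g_i)\subset G$ are orthonormal and $0\le s_i\le1$. With $x_i,g_i$ fixed, $\sum\kr{w_k}^2$ is a convex function of $s\in[-1,1]^n$. It attains its maximum at a vertex, where $T$ is an isometry. This proves $(*)$, and (1) follows.

(2) Let $F\subset H$ have dimension $N$. Apply the theorem of Tomczak-Jaegermann to the identity from $(F,\Vert\cdot\Vert_2)$ to $(F,\kr\cdot)$. Together with (1), it shows that
\begin{equation}\label{TJ}
\sum_k\kr{w_k}^2\le4\Phi(N)\quad\text{for every Bessel sequence in $F$ with bound $1$.}
\end{equation}

Put $n_1=1$, and let $n_{j+1}$ be the least $n$ with $\Phi(n)\ge128\,\Phi(n_j)$. We stop if there is no such $n$. Since $\Phi(n)/n$ is nonincreasing, $n_{j+1}\ge128\,n_j$. We construct mutually orthogonal orthonormal blocks such that the $j$-th block has $n_j$ vectors, whose squared $KR$-norms add up to at least $\Phi(n_j)/4$.

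The first block exists by the definition of $\Phi(1)$. Suppose $j$ blocks are chosen, and let $P$ be the orthogonal projection onto their span $F$. Put $n=n_{j+1}$. Since $\dim F\le2n_j$, we have $\Phi(\dim F)\le2\Phi(n_j)\le\Phi(n)/64$. Take orthonormal $v_1,\dots,v_n$ with $\sum\kr{v_k}^2\ge\frac9{16}\Phi(n)$. By \eqref{TJ}, $\sum\kr{Pv_k}^2\le\frac1{16}\Phi(n)$. By the triangle inequality,
\[
\sum_{k\le n}\kr{v_k-Pv_k}^2\ge\tfrac14\Phi(n).
\]
Now $(*)$ with $G=H\ominus F$ gives the next block.

Complete the union of the blocks to an orthonormal basis, and order it by decreasing $KR$-norms $b_k$. Given $n$, take the largest $j$ with $n_j\le n$. Then $\sum_{k\le n}b_k^2\ge\Phi(n_j)/4\ge\Phi(n)/512$.

(3) Given $v_1,\dots,v_{k-1}$, let $P$ project onto $F=\operatorname{span}(1,v_1,\dots,v_{k-1})$. Choose $f\in\Lip_1$ at maximal distance from $F$. This distance is positive and at least $\delta_k$. The vector $v_k=(f-Pf)/\Vert f-Pf\Vert_2$ satisfies $\kr{v_k}\ge(v_k,f)\ge\delta_k$. This also gives the lower bound for $\Phi$.

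For the upper bound, fix $\epsilon>0$. Choose subspaces $G_j$ with $\dim G_j\le2^j$ that approximate $\Lip_1$ within $\delta_{2^j}+\epsilon$. Then $G_0$ consists of the constants. Let $P_j$ project onto $G_0+\dots+G_j$, so its rank is less than $2^{j+1}$. If $P_ju=0$, then $\kr u\le(\delta_{2^j}+\epsilon)\Vert u\Vert_2$.

Let $2^J\le n<2^{J+1}$, and let $v_1,\dots,v_n\in H$ be orthonormal. Write
\[
v_k=\sum_{j<J}(P_{j+1}-P_j)v_k+(v_k-P_Jv_k),
\]
and note that $\sum_k\Vert(P_{j+1}-P_j)v_k\Vert_2^2\le2^{j+2}$. Using the triangle inequality and letting $\epsilon\to0$, we get
\[
\Phi(n)^{1/2}\le2\sum_{j\le J}2^{j/2}\delta_{2^j}\le4\sum_{k\le n}\delta_k/\sqrt k.\qed
\]

\pt{II. Proof of Lemma \ref{tails}.}
(1) Let $S=\sum_{k\ge n}(\cdot,u_k)u_k$ on $H$, and let $F_0$ be its spectral subspace for $[0,b)$. For nonzero $f\in F_0$ we have $(Sf,f)<b\Vert f\Vert_2^2$. For $f$ orthogonal to $u_1,\dots,u_{n-1}$ we have $(Sf,f)\ge b\Vert f\Vert_2^2$. Hence $\dim F_0\le n-1$. For $f\in\Lip_1$ of mean zero,
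\[
\sum_{k\ge n}\kr{u_k}^2\ge(Sf,f)\ge b\dist(f,F_0)^2 .
\]
Take the supremum over $f$, and use the space $F_0+\R1$ in the definition of $\delta_n$.

(2) We first make the optimal quantizers nested, as is done in hierarchical clustering (compare \cite{LNRW}). Then we build a Haar system on them.

For $j\ge0$, let $n_j$ be the least $n$ with $e_n\le4^{-j}e_1$, and let $Z_j$ be optimal for $e_{n_j}$. Let $\pi_j:Z_{j+1}\to Z_j$ send each point to a nearest one. Then $\rho(x,\pi_jz)\le2\rho(x,z)+\rho(x,Z_j)$. Put
\[
R_j(x)=\sum_{i\ge j}2^{i-j}\rho(x,Z_i),\qquad
S_j(x)=\{z\in Z_j:\rho(x,z)\le R_j(x)\}.
\]
We have $\Vert R_j\Vert_2\le2\cdot4^{-j}e_1$. The sets $S_j(x)$ are nonempty. Since $R_j=\rho(\cdot,Z_j)+2R_{j+1}$, they satisfy $\pi_jS_{j+1}(x)\subset S_j(x)$.

The nonempty finite sets $\pi_j\cdots\pi_{i-1}S_i(x)$ decrease as $i\to\infty$, so they stabilize at a set $S_j^*(x)\subset S_j(x)$. Moreover $\pi_jS^*_{j+1}(x)=S_j^*(x)$. Order each $Z_j$. Let $p_0(x)$ be the only point of $Z_0$, and let $p_{j+1}(x)$ be the first point of $S^*_{j+1}(x)$ that $\pi_j$ maps to $p_j(x)$. These are Borel maps, and
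\[
p_j=\pi_j\circ p_{j+1},\qquad\rho(x,p_j(x))\le R_j(x).
\]
Let $V_j\subset L^2$ consist of the functions constant on the level sets of $p_j$. Then $V_0=\R1$, $V_j\subset V_{j+1}$ and $\dim V_j\le n_j$. The union of the $V_j$ is dense, because $\Vert f-f\circ p_j\Vert_2\le\Vert R_j\Vert_2$ for $f\in\Lip_1$.

Fix a cell $Q=\{p_j=z\}$ of positive measure. Let $Q_1,\dots,Q_M$ be the level sets of $p_{j+1}$ of positive measure inside $Q$. Order them so that the numbers
\[
r_s^2=\frac1{m(Q_s)}\int_{Q_s}\rho(x,z)^2\,dm
\]
are nondecreasing. For $2\le s\le M$, put $U_s=Q_1\cup\dots\cup Q_{s-1}$ and
\[
h_{Q,s}=c_s\Big(\frac{\chi_{Q_s}}{m(Q_s)}-\frac{\chi_{U_s}}{m(U_s)}\Big),
\qquad c_s^{-2}=\frac1{m(Q_s)}+\frac1{m(U_s)} .
\]
As $Q$ and $s$ vary, these functions form an orthonormal basis of $V_{j+1}\ominus V_j$, which we call generation $j$. Testing on $f\in\Lip_1$ with $f(z)=0$ gives $\kr{h_{Q,s}}\le2c_sr_s$, and $c_s^2\le m(Q_s)$. So the squared $KR$-norms in generation $j$ add up to at most $4\Vert R_j\Vert_2^2\le16^{1-j}e_1^2$.

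List the generations in order, obtaining a basis $(h_k)$ of $H$. Let $n_j\le n<n_{j+1}$. The generations before the $j$-th contain at most $n-1$ functions, and $e_n>4^{-j-1}e_1$. Therefore
\[
\sum_{k\ge n}\kr{h_k}^2\le\tfrac{16}{15}\,16^{1-j}e_1^2\le300\,e_n^2.\qed
\]

\pt{III. Proof of Lemma \ref{SH}, case (1).}
After multiplying $a$ by a constant, we may assume $\sum_{k\le n}a_k^2\le\sum_{k\le n}b_k^2$ for all $n$. We proceed in steps. Each step takes the first unused $y_i$, called a \emph{carrier}, and finitely many other unused vectors of the basis, called \emph{fillers}. It replaces them by an orthonormal basis $u_k,\dots,u_{k'}$ of their span.

Suppose $u_1,\dots,u_{k-1}$ are built. We maintain the inequalities
\begin{equation}\label{inv}
\sum_{l<k}a_l^2\ge4\sum_{\text{carriers }y_l}b_l^2,\qquad
\sum_{\text{fillers }y_l}b_l^2<b_1^2 .
\end{equation}
Let $y_i$ be the first unused vector. The first carrier is $y_1$, so \eqref{inv} gives $\sum_{l<i}b_l^2\le\frac12\sum_{l<k}a_l^2$. (At the first step both sums are empty.) Hence
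\[
\sum_{l\le k}a_l^2\le\sum_{l\le k}b_l^2\le\sum_{l<i}b_l^2+kb_i^2\le\frac12\sum_{l\le k}a_l^2+kb_i^2 .
\]
Since $ka_k^2\le\sum_{l\le k}a_l^2$, it follows that $a_k^2\le2b_i^2$.

Since $a\notin l^2$, there is a least $k'\ge k$ with $A^2:=\sum_{l=k}^{k'}a_l^2\ge4b_i^2$. By the previous estimate, $A^2\le6b_i^2$. Since $b_l\to0$, we can choose $k'-k$ new fillers whose $KR$-norms add up to at most $a_{k'}/10$, and for which \eqref{inv} persists.

Apply to $y_i$ and these fillers an orthogonal matrix with first column $(a_l/A)_{k\le l\le k'}$. This gives orthonormal vectors
\[
u_l=\frac{a_l}A\,y_i+g_l,\qquad\kr{g_l}\le\frac{a_l}{10}\qquad(k\le l\le k').
\]
Since $1/\sqrt6\le b_i/A\le1/2$, we obtain $a_l/4\le\kr{u_l}\le a_l$. Every $y_i$ is eventually used, so $(u_l)$ is an orthonormal basis.\qed

\pt{IV. Proof of Lemma \ref{SH}, case (2).}
Now the fillers cannot be taken arbitrarily small, and the matrices have to be chosen with care. The next device is a form of the Haar-type matrices of A.~M.~Olevskii \cite{Ol}.

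\begin{sublemma}
Let $y,g_1,\dots,g_{M-1}\in H$ be orthonormal, with $\kr{g_l}\le\tau$ for all $l$. Their span has an orthonormal basis whose $KR$-norms are all at most $\kr y/\sqrt M+6\tau$.
\end{sublemma}

Indeed, for $M\ge2$ put $M_1=\lfloor M/2\rfloor$, $M_2=\lceil M/2\rceil$, and replace $y,g_1$ by
\[
y^{(1)}=\frac{\sqrt{M_1}\,y+\sqrt{M_2}\,g_1}{\sqrt M},\qquad
y^{(2)}=\frac{\sqrt{M_2}\,y-\sqrt{M_1}\,g_1}{\sqrt M}.
\]
Then $\kr{y^{(s)}}/\sqrt{M_s}\le\kr y/\sqrt M+\tau/\sqrt{M_s}$ for $s=1,2$. Give $M_s-1$ of the remaining $g_l$ to $y^{(s)}$, and repeat until all groups have size $1$. Each step multiplies the size by at most $2/3$. So along any branch the added terms total at most $\tau\sum_{l\ge0}(2/3)^{l/2}<6\tau$. This proves the halving lemma.

\smallskip
\emph{Step 1: an orthonormal basis with $\kr{w_k}\lesssim a_k$.}
Replacing $a$ by a comparable profile, we may assume that each $a_k$ is an integer power of $2$ and that $\sum_{k\ge n}b_k^2\le\sum_{k\ge n}a_k^2$ for all $n$. Call an index $i$ \emph{heavy} if $b_i>2a_i$, and \emph{light} otherwise. Put
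\[
\alpha(n)=\sum_{k\ge n,\ k\text{ light}}a_k^2,\qquad
\beta(n)=\frac34\sum_{i\ge n,\ i\text{ heavy}}b_i^2 .
\]
Since $a_i^2<b_i^2/4$ for heavy $i$, the hypothesis gives $\beta(n)\le\alpha(n)$.

For heavy $i$, the intervals $J_i=(\beta(i+1),\beta(i)]$ are disjoint and have length $\frac34b_i^2$. The intervals $(\alpha(k+1),\alpha(k)]$, for light $k>i$, tile $(0,\alpha(i)]\supset J_i$. Their lengths are $a_k^2\le a_i^2<b_i^2/4$. So those whose right endpoint lies in $J_i$ have total length at least $b_i^2/2$. Passing to finite subsets, we obtain pairwise disjoint finite sets $G_i$ of light indices $k>i$ such that
\[
A_i^2:=\sum_{k\in G_i}a_k^2\ge b_i^2/4 .
\]
It suffices to change the basis inside each space $\operatorname{span}\{y_k:k\in\{i\}\cup G_i\}$. Outside these blocks we keep $w_k=y_k$.

Fix a heavy $i$. For each value $t$ taken by $a$ on $G_i$, let $M_t$ be the number of $k\in G_i$ with $a_k=t$, and let $g_t$ be one of the corresponding $y_k$. Put
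\[
\eta_t=t\sqrt{M_t}/A_i,\qquad\eta=\sum_t\eta_tg_t .
\]
Then $\eta$ is a unit vector orthogonal to $y_i$. The values $t$ are distinct powers of $2$ not exceeding $a_i$, so $\kr\eta\le\sum_t2t\le4a_i$.

Apply the reflection $x\mapsto x-(x,y_i-\eta)(y_i-\eta)$. It sends $y_i$ to $w_i:=\eta$ and $g_t$ to $g_t'=g_t+\eta_t(y_i-\eta)$, and it fixes the other vectors of the block. Since $\kr{y_i-\eta}\le3b_i\le6A_i$,
\[
\kr{g_t'}\le2t+6t\sqrt{M_t}\le8t\sqrt{M_t}.
\]
Apply the halving lemma, with $\tau=2t$, to $g_t'$ and the other $M_t-1$ vectors $y_k$ with $k\in G_i$ and $a_k=t$. We get $M_t$ vectors $w_k$ with $\kr{w_k}\le20t=20a_k$. This completes Step 1.

\smallskip
\emph{Step 2: raising the norms that are too small.}
We show the following. \emph{If $a\in l^2$ is a profile and $(w_k)$ is an orthonormal sequence with $\kr{w_k}\le a_k$, then there is an orthogonal operator $U$ on $H$ with $\kr{Uw_k}\asymp a_k$.} Together with Step 1, this finishes the proof.

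Let $\sigma=\kr{w_1}>0$. Choose $0<\epsilon\le\sigma/4$ with $\epsilon^2\sum a_k^2\le1$, and put
\[
L=\{k\ge2:\kr{w_k}<\epsilon^2a_k\},\qquad\xi=w_1+\epsilon\sum_{k\in L}a_kw_k .
\]
Then $1\le\Vert\xi\Vert_2^2\le2$ and $\kr{\xi-w_1}\le\epsilon^3\sum a_k^2\le\sigma/4$. Let $Ux=x-2(x,\xi)\xi/\Vert\xi\Vert_2^2$. For $k\ge2$ outside $L$ we have $Uw_k=w_k$, and $\epsilon^2a_k\le\kr{w_k}\le a_k$. For $k\in L$ we have $Uw_k=w_k-2\epsilon a_k\xi/\Vert\xi\Vert_2^2$, so
\[
\tfrac12\epsilon\sigma a_k\le\big(\tfrac34\epsilon\sigma-\epsilon^2\big)a_k\le\kr{Uw_k}\le(1+3\epsilon\sigma)a_k .
\]
Finally, $\kr{Uw_1}>0$.\qed

\pt{V. Proof of Theorem \ref{widths}.}
Let $\dim F\le n$ and $\sigma=\sup_{f\in\Lip_1}\dist(f,F)<\infty$. We must find at most $n$ points that approximate $m$ within $400\kappa^{-1}\sqrt D\,\sigma$. The idea is to regard $F$ as a ``fractional'' set of $n$ points. Steps 2 and 3 then adapt the rounding procedure of Charikar, Guha, Tardos and Shmoys for the $k$-median problem \cite{CGTS}. Disjointly supported Lipschitz bumps also appear in Gluskin's argument in \cite{NV2}.

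Take an orthonormal basis $(f_i)$ of $F$, and put $d\nu=\sum_if_i^2\,dm$. This measure has no point masses, and $1\le\nu(\Omega)\le n$. If $\psi$ vanishes outside a Borel set $E$, the Cauchy--Schwarz inequality gives $\sum_i(\psi,f_i)^2\le\nu(E)\Vert\psi\Vert_2^2$. Therefore
\[
\dist(\psi,F)^2\ge(1-\nu(E))^+\Vert\psi\Vert_2^2 .
\]
Let $\psi_1,\dots,\psi_M\in\Lip_1$ be nonnegative, and suppose the sets $E_s=\{\psi_s>0\}$ are disjoint. Every sum $\sum\pm\psi_s$ is then $2$-Lipschitz, so it lies within $2\sigma$ of $F$. Averaging the squared distance over the signs, we obtain
\begin{equation}\label{bumps}
\sum_s(1-\nu(E_s))^+\Vert\psi_s\Vert_2^2\le4\sigma^2 .
\end{equation}

\smallskip
\emph{Step 1: a local scale.}
Let $r(x)$ be the least radius of a closed ball centred at $x$ with $\nu$-measure at least $1/2$. The function $r$ is positive and $1$-Lipschitz. Hence only finitely many of the sets $\Omega_j=\{2^j\le r<2^{j+1}\}$, $j\in\mathbb Z$, are nonempty.

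For each such $j$, apply (N) with $t=2^{j-1}$. For every set $W$ of the cover that meets $\Omega_j$, put
\[
\psi_{j,W}=\big(\kappa2^{j-2}-\rho(\cdot,W\cap\Omega_j)\big)^+,\qquad E_{j,W}=\{\psi_{j,W}>0\}.
\]
By compactness there are finitely many such functions. If $x\in W\cap\Omega_j$, then $E_{j,W}$ lies in the ball about $x$ of radius $\frac34\,2^j<r(x)$. So $\nu(E_{j,W})<1/2$.

For fixed $j$, the sets $E_{j,W}$ coming from one family are disjoint. On $E_{j,W}$ we have $\frac34\,2^j<r<\frac94\,2^j$. So sets whose indices $j$ differ by $2$ or more are disjoint as well. Thus the functions $\psi_{j,W}$ split into $2D$ classes, and \eqref{bumps} applies to each class. This gives $\sum\Vert\psi_{j,W}\Vert_2^2\le16D\sigma^2$. On $W\cap\Omega_j$ we have $\psi_{j,W}\ge\kappa r/8$. Consequently
\begin{equation}\label{rbound}
\Vert r\Vert_2\le32\,\kappa^{-1}\sqrt D\,\sigma .
\end{equation}

\smallskip
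\emph{Step 2: at most $2n$ points.}
Let $z_1$ minimize $r$ on $\Omega$. Given $z_1,\dots,z_s$, let $z_{s+1}$ minimize $r$ on the compact set
\[
\{x:\rho(x,z_l)\ge4r(x)\text{ for all }l\le s\},
\]
as long as this set is nonempty. The numbers $r(z_l)$ are nondecreasing, so distinct chosen points satisfy $\rho(z,z')\ge4\max(r(z),r(z'))$. The closed balls $\bar B(z,r(z))$ are therefore disjoint, and each has $\nu$-measure at least $1/2$. Hence the process stops at a set $Z$ of $N\le2n$ points, and
\begin{equation}\label{net}
\rho(x,Z)\le4r(x)\qquad(x\in\Omega).
\end{equation}
If $N\le n$, then \eqref{rbound} and \eqref{net} finish the proof. Assume $N>n$.

\smallskip
\emph{Step 3: removing $N-n$ points.}
For $z\in Z$, put $\ell_z=\rho(z,Z\setminus\{z\})\ge4r(z)$ and
\[
\varphi_z=\big(\ell_z/2-\rho(\cdot,z)\big)^+,\qquad E_z=\{\varphi_z>0\},\qquad\theta_z=(1-\nu(E_z))^+ .
\]
The sets $E_z$ are disjoint, and $E_z\supset\bar B(z,r(z))$. So $0\le2\theta_z\le1$ and $\sum_z2\theta_z\ge2(N-n)$. Let $S\subset Z$ consist of the $2(N-n)\le N$ points with the smallest values of $\Vert\varphi_z\Vert_2$. By these two properties of the weights $2\theta_z$ and by \eqref{bumps},
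\begin{equation}\label{small}
\sum_{z\in S}\Vert\varphi_z\Vert_2^2\le\sum_{z\in Z}2\theta_z\Vert\varphi_z\Vert_2^2\le8\sigma^2 .
\end{equation}

Order the unordered pairs of points of $Z$ by distance, breaking ties in a fixed way. Let each point select the first pair that contains it. The selected pairs form a forest, because the last edge of a cycle could not be selected by either of its endpoints. Colour this forest properly with two colours. Then every $z$ has a point of the opposite colour at distance $\ell_z$.

One of the colours is carried by at least $N-n$ points of $S$. Remove the points of $S$ of that colour from $Z$. The remaining set $Z'$ has at most $n$ points, and each removed $z$ satisfies $\rho(z,Z')\le\ell_z$.

Let $x\in\Omega$, and let $z$ be a point of $Z$ nearest to $x$. If $z$ was removed, then
\[
\rho(x,Z')\le\rho(x,z)+\ell_z\le3\rho(x,z)+2\varphi_z(x).
\]
So in all cases $\rho(\cdot,Z')\le3\rho(\cdot,Z)+2\sum_{z\in S}\varphi_z$. The functions $\varphi_z$ are orthogonal. By \eqref{rbound}, \eqref{net} and \eqref{small},
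\[
e_n\le12\Vert r\Vert_2+2\sqrt8\,\sigma\le400\,\kappa^{-1}\sqrt D\,\sigma.\qed
\]

\pt{VI. Proof of Theorem \ref{main}.}
(2) Assume (i). If $a\notin l^2$, apply Lemma \ref{SH}(1) to the basis of Lemma \ref{heads}(2). If $a\in l^2$, apply Lemma \ref{SH}(2) to the basis of Lemma \ref{tails}(2). In both cases we get (ii). The vectors $a_ku_k/\kr{u_k}$ then form a Riesz basis with profile $a$, which gives (iii). Every Riesz basis is a frame, which gives (iv).

Assume (iv). Condition (H) follows from Lemma \ref{heads}(1). Condition (T) is trivial if $a\notin l^2$. Under (N) it follows from Lemma \ref{tails}(1) and Theorem \ref{widths}.

(1) The necessity of (H) is Lemma \ref{heads}(1). Conversely, assume (H). If $a\notin l^2$, part (2) gives an orthonormal basis with $\kr{u_k}\asymp a_k$. If $a\in l^2$, extract from any orthonormal basis a subsequence with $\kr{w_k}\le a_k$, and apply Step 2 of IV. Rescaling the vectors gives a Bessel sequence with profile exactly $a$.\qed

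\pt{VII. Proof of Theorem \ref{cube}.}
We have $e_n\asymp n^{-1/d}$. A grid gives the upper bound. For the lower bound, $n$ balls of radius $c_dn^{-1/d}$ cover at most half of the cube. So (T) is \eqref{cubeT}, and $\delta_n\asymp n^{-1/d}$ by Theorem \ref{widths}.

Lemma \ref{heads}(3) now gives $\Phi(n)\asymp1$ for $d=1$ and $\Phi(n)\asymp n^{1-2/d}$ for $d\ge3$. For $d=2$ it gives $\Phi(n)\gtrsim\log(n+1)$, and we need the matching upper bound.

Let $c_\mu$, $\mu\in\mathbb Z_+^2\setminus\{0\}$, be the normalized functions $\cos(\pi\mu_1x_1)\cos(\pi\mu_2x_2)$. They form an orthonormal basis of $H$. For $f\in\Lip_1$,
\[
\sum_\mu\pi^2|\mu|^2(f,c_\mu)^2=\int|\nabla f|^2\le1 .
\]
Hence $\kr u^2\le\sum_\mu(\pi|\mu|)^{-2}(u,c_\mu)^2$. For orthonormal $v_1,\dots,v_n\in H$, the numbers $\sum_k(v_k,c_\mu)^2$ lie in $[0,1]$ and add up to $n$. So $\Phi(n)$ is at most the sum of the $n$ largest numbers $(\pi|\mu|)^{-2}$, which is $\lesssim\log(n+1)$.

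Since $a$ is nonincreasing, (H) is equivalent to \eqref{cubeH} in every dimension. It remains to apply Theorem \ref{main}.\qed

\pt{VIII. Proof of the Corollary.}
(1) Necessity follows from the orthonormal sequence of Lemma \ref{heads}(3). Conversely, the profile of a Bessel sequence satisfies
\[
a_n\lesssim(\Phi(n)/n)^{1/2}\lesssim n^{-1/2}\sum_{k\le n}\delta_k/\sqrt k .
\]
Put $x_j=2^{j/p}\delta_{2^j}$. Then $2^{J/p}a_{2^J}\lesssim\sum_{j\le J}2^{-(J-j)(1/2-1/p)}x_j$. For $p>2$ this is a convolution with a summable kernel, so $(\delta_n)\in l^p$ implies $a\in l^p$. The last assertion follows from Theorem \ref{widths}.

(2) This is the usual argument for Stechkin's lemma. The stated condition is equivalent to $\sum_j2^{j(1-p/2)}e_{2^j}^p<\infty$. For the basis of Lemma \ref{tails}(2), H\"older's inequality gives
\[
\sum_{2^j\le k<2^{j+1}}\kr{h_k}^p\lesssim2^{j(1-p/2)}e_{2^j}^p,
\]
which proves sufficiency. Conversely, if a frame has profile $a\in l^p$, then (T) gives $e_{2^j}^p\lesssim\sum_{i\ge j}2^{ip/2}a_{2^i}^p$. Multiply by $2^{j(1-p/2)}$ and sum over $j$. The result is $\lesssim\sum_i2^ia_{2^i}^p<\infty$.\qed

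\section{Examples and further comments}

\pt{I. Endpoints on the cube.}
By Theorem \ref{cube}, an orthonormal basis with $\kr{u_k}\asymp k^{-\gamma}$ exists exactly when
\[
\tfrac12<\gamma\le\tfrac32\quad(d=1),\qquad\tfrac1d\le\gamma\le\tfrac12+\tfrac1d\quad(d\ge2).
\]
For $d\ge3$, the profile of every Bessel sequence lies in weak $l^d$. \emph{For $d=2$ the weak type estimate is false}, even for orthonormal bases. To see this, let $n_j=2^{2^j}$, let $a_1^2=a_2^2=1/2$, and put $a_k^2=2^j/n_j$ for $n_{j-1}<k\le n_j$, $j\ge1$. This profile satisfies \eqref{cubeH} and is not in $l^2$, while $n_ja_{n_j}^2=\log_2n_j$. So the best termwise bound on the square is $a_n\lesssim\sqrt{\log(n+1)/n}$.

\pt{II. Regular spaces.}
Suppose that $m(\bar B(x,t))\asymp t^s$ uniformly for $x\in\Omega$ and $0<t\le\diam\Omega$. Then $\Omega$ is doubling and $e_n\asymp n^{-1/s}$. As in the proof of Theorem \ref{cube}, $\Phi(n)\asymp1$ for $s<2$ and $\Phi(n)\asymp n^{1-2/s}$ for $s>2$. The profiles of frames are therefore exactly those satisfying
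\begin{align*}
&a\in l^2\ \text{ and }\ \textstyle\sum_{k\ge n}a_k^2\gtrsim n^{-2/s}&&(0<s<2),\\
&a_n\lesssim n^{-1/s}\ \text{ and }\ \textstyle\sum_{k\ge n}a_k^2\gtrsim n^{-2/s}&&(s>2).
\end{align*}
Some of the summability statements that follow from this may overlap with \cite{Ni}. We have not compared the two papers theorem by theorem.

\pt{III. The order of $e_n$ does not determine that of $\Phi$.}
For $s=2$, Lemma \ref{heads}(3) gives $\log(n+1)\lesssim\Phi(n)\lesssim\log^2(n+1)$. The square attains the lower bound. We show that the upper bound is attained too.

Let $\Omega=\{1,2,3,4\}^{\mathbb N}$ with the uniform product measure. Put $\rho(x,y)=2^{-j}$, where $j$ is the length of the longest common initial word of $x$ and $y$. This space is regular with $s=2$. For a cylinder $Q$ of length $|Q|$, let $h_Q$ equal $1$ on two of its children, $-1$ on the other two, and $0$ outside $Q$. The functions $g_Q=2^{|Q|}h_Q$ are orthonormal.

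For any signs $\epsilon_Q$, the function $f=\frac14\sum_{|Q|<J}\epsilon_Q2^{-|Q|}h_Q$ belongs to $\Lip_1$, and $(f,g_Q)=\epsilon_Q4^{-|Q|-1}$. Hence
\[
\Big\Vert\sum_{|Q|<J}\epsilon_Qg_Q\Big\Vert_{KR}\ge J/4 .
\]
Put $N=4^J$. Assign distinct columns of a Hadamard matrix $(\epsilon_{kQ})$ of order $N$ to the cylinders with $|Q|<J$. The $N$ vectors $N^{-1/2}\sum_Q\epsilon_{kQ}g_Q$ form a Bessel sequence with bound $1$. By Lemma \ref{heads}(1), $\Phi(4^J)\ge J^2/16$, so $\Phi(n)\asymp\log^2(n+1)$.

Thus $a_k=\sqrt{\log(k+1)/k}$ is the profile of a Riesz basis on this space, but of no Bessel sequence on the square. Both spaces have $e_n\asymp n^{-1/2}$. The logarithm for the square recalls the Ajtai--Koml\'os--Tusn\'ady matching theorem \cite{AKT}.

\pt{IV. Condition (N) cannot simply be dropped.}
Let $\Omega=\{0,1\}^{\mathbb N}$ with the uniform product measure and $\rho(x,y)=\sum_jj^{-2}|x_j-y_j|$. For each $j\ge1$ there are $2^{j-1}$ Haar functions $2^{(j-1)/2}(\chi_{Q0}-\chi_{Q1})$ with $|Q|=j-1$. Flipping the $j$-th coordinate, and testing on $j^{-2}x_j$, shows that each has $KR$-norm $2^{-(j+1)/2}j^{-2}$. So the profile of this orthonormal basis satisfies
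\[
\sum_{k\ge2^j}a_k^2=\frac14\sum_{i>j}i^{-4}\le j^{-3}.
\]
Now consider the coordinates $16j<i\le32j$. By Hoeffding's inequality, a random point differs from a given point in fewer than $4j$ of them with probability at most $e^{-2j}$. Since $2^je^{-2j}<1/2$, every set $Z$ with $\#Z\le2^j$ satisfies $\rho(x,Z)\ge1/(256j)$ on at least half of $\Omega$. Hence $e_{2^j}^2\gtrsim j^{-2}$. On this triple (T) fails for an orthonormal basis, and by Lemma \ref{tails}(1) so does $e_n\lesssim\delta_n$.

\section{A summary, and what is left open}

\pt{(A) What is settled.}
On every triple, the profiles of Bessel sequences are exactly those satisfying (H). Each such profile outside $l^2$ is also the profile of a Riesz basis, and is comparable to that of an orthonormal basis. On spaces of finite Nagata dimension, with any continuous measure, a square summable profile belongs to a frame exactly when its remainders dominate $e_n^2$. On cubes, and on regular spaces of dimension $s\ne2$, both conditions are explicit.

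\pt{(B) What is not.}
For square summable profiles on spaces of infinite Nagata dimension, we have the necessary condition $\sum_{k\ge n}a_k^2\gtrsim\delta_n^2$ and the sufficient condition (T). Example 5.IV shows that (T) is not necessary there, and we do not know a criterion.

The function $\Phi$ is defined by an extremal problem. By the Cauchy--Schwarz inequality, Lemma \ref{heads}(3) determines it from the widths up to a factor $\log(n+1)$. Example 5.III shows that this factor cannot be removed using the order of the widths alone. We have no geometric formula for $\Phi$ that covers all such critical cases.

\end{document}
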